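\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,mathtools,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{definition}[prop]{Definition}
\numberwithin{prop}{subsection}

\title{Phase retrieval by binary questions:\\ How many subspaces are needed?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A unit vector in a real or complex Hilbert space of dimension $2n$ is to be recovered, up to a unimodular factor, from $m$ bits. Each bit tells whether the vector is closer to a given $n$-dimensional subspace or to its orthogonal complement. Domel-White and Bodmann proved that $m\ge C\delta^{-2}n^2\log(\delta^{-1}n)$ independent random subspaces give accuracy $\delta$ for all inputs at once. We show that the optimal number of subspaces is of order $n/\delta$, with no logarithmic factor. It is attained by rotating $O(n)$ random subspaces through equally spaced angles and solving one semidefinite program, even if an adversary changes a fraction $c\delta$ of the bits. For independent subspaces we give a polynomial-time algorithm that needs $C\delta^{-1}n\log(2/\delta)$ questions and tolerates the same fraction of errors. We also determine the smallest worst-case error that independent subspaces allow, including its leading constant. For large $n$ and $m/n$ it is asymptotic to $\sqrt2\,\pi\beta\,(n/m)\log(m/n)$, where $\beta=1/2$ in the real case and $\beta=1$ in the complex case.
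\end{abstract}

\section{Introduction}\label{sec:intro}

This paper asks how many binary questions are needed to locate a unit vector $x$ in $\R^{2n}$ or $\mathbb C^{2n}$, up to a unimodular factor. Every question asks whether $x$ is closer to an $n$-dimensional subspace $V_j$ or to $V_j^\perp$, and all subspaces are fixed before any answer is known. The error of an estimate $\hat X$ for the projection $X=xx^*$ is the operator norm $\|\hat X-X\|$.

Domel-White and Bodmann \cite{DB} introduced this one-bit version of phase retrieval from norms of projections. They draw the subspaces independently and uniformly, average the projections onto the closer subspaces, and take the principal eigenspace of the average. Their main theorem gives accuracy $\delta$ for all inputs when $m\ge C\delta^{-2}n^2\log(\delta^{-1}n)$. For a fixed input they need $m\ge C\delta^{-2}n\log n$. A fraction $\tau$ of wrong answers adds a term of order $\sqrt n\,\tau$ to their error bounds. The approach is developed further in \cite{DW}, and we know of no better uniform bound for this model.

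More is known for related measurements. For signs of Gaussian linear functionals, Jacques, Laska, Boufounos and Baraniuk \cite{JLBB} found the error rate up to a logarithm, and Matsumoto and Mazumdar \cite{MM} attained it efficiently. One-bit phase retrieval with Gaussian vectors goes back to Mroueh and Rosasco \cite{MR}. The closest later work is by Chen and Yuan \cite{CY}, who compare magnitudes of real Gaussian functionals with a threshold. They prove a uniform upper bound of order $(n/m)\log(m/n)$ and a lower bound of order $n/m$, and they give an efficient algorithm that is optimal up to logarithms. Chen, Li, Liu and Wei \cite{CLLW} obtain bounds with a logarithmic gap for recovery from the index of the largest intensity in a random projection.

For complementary subspaces we close this gap. The logarithm is necessary when the subspaces are independent, and it disappears when they are suitably correlated. All of the following upper bounds hold with high probability, for all inputs simultaneously, over both fields.

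\emph{Optimal Bound.} There is a random choice of
\[
m\le C\delta^{-1}n
\]
subspaces, each uniformly distributed, for which one semidefinite program gives accuracy $\delta$, even if a fraction $c\delta$ of the answers is changed adversarially. For any subspaces and any recovery method, the worst-case error is at least $c\min\{1,n/m+\tau\}$. So both the number of questions and the tolerated fraction of errors have the optimal order. See Theorems~\ref{thm:rot} and~\ref{thm:lower}.

\emph{Exact Bound for Independent Subspaces.} In the model of \cite{DB},
\[
m\ge C\delta^{-1}n\log(2/\delta)
\]
questions suffice for an iterative algorithm with the same error tolerance (Theorem~\ref{thm:iid}). For $n\ge3$ and $m/n\to\infty$, the smallest worst-case error of any recovery method is $(1+o(1))\delta_*$, where
\begin{equation}\label{eq:star}
\delta_*=\frac{d}{2\kappa_n}\,\frac{\log(m/n)}{m},\qquad d=2\beta(2n-1),\qquad
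\kappa_n=\frac2\pi\,\frac{\Gamma(\beta n+\frac12)\,\Gamma(\frac d2)}{\Gamma(\beta n)\,\Gamma(\frac{d+1}2)} .
\end{equation}
Here $\beta=\frac12$ in the real case and $\beta=1$ in the complex case, and $\kappa_n\to\sqrt2/\pi$ as $n\to\infty$. A semidefinite program comes within a factor $2+o(1)$ of this error. See Theorem~\ref{thm:sharp}. We do not know whether that factor can be removed in polynomial time.

\emph{Bound for the Principal Eigenspace.} The algorithm of \cite{DB} itself needs only $m\ge C\delta^{-2}n$ questions, which is the right order for that algorithm. The effect of wrong answers does not depend on the dimension, a possibility raised in \cite{DB}. See Theorem~\ref{thm:pep}.

Several ideas come from elsewhere. Refining an estimate with the measurements in a shrinking band is the localization method of Awasthi, Balcan and Long \cite{ABL} for learning halfspaces. Our rotating subspaces produce quantized angles, as in Boufounos's phase embeddings \cite{Bou}, and we turn angles into linear equations as in phase-only compressed sensing \cite{JF,CN}. The resulting program combines an anchor \cite{BR} with an $\ell_1$ fit \cite{Hand}. The counting argument for the lower bound $n/m$ follows \cite{JLBB}. The role of the mean width in the exact bound is familiar from the study of large cells in random tessellations \cite{HS}.

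The rest of this section describes the measurements and the algorithms. Section~\ref{sec:pep} treats the principal eigenspace, Section~\ref{sec:iid} independent subspaces, and Section~\ref{sec:rot} rotating subspaces.

\textbf{Notation:} The field is $\F=\R$ or $\mathbb C$, and $\X$ is the set of rank-one orthogonal projections on $\F^{2n}$. We write $[v]$ for the projection onto the span of $v$. The vectors $x,z$ always have norm one, and $X=[x]$, $Z=[z]$. With $u\cdot v=\operatorname{Re}\langle u,v\rangle$, the space $z^\perp$ is a real Euclidean space of dimension $d$, and $n\le d\le4n$. The operator, Hilbert--Schmidt and trace norms are $\norm\cdot$, $\norm\cdot_{HS}$ and $\norm\cdot_1$. We put $\sgn0=1$ and
\[
f_n=\frac{\Gamma(\beta n+\frac12)}{\sqrt{\pi n}\,\Gamma(\beta n)} .
\]
The letters $C,c$ denote positive absolute constants that may change from line to line. Both $f_n$ and $\kappa_n$ lie between two such constants. Standard facts on nets, subgaussian variables and empirical processes can be found in \cite{Ver}.

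\subsection{Binary Measurements and Their Errors}

A rank-$n$ orthogonal projection $P_j$ determines the reflection $R_j=2P_j-I$. For Hermitian $H$ put $a_j(H)=\sqrt n\tr(R_jH)$. The answer to the $j$th question is $y_j(X)=\sgn a_j(X)$.

\begin{definition}
A string $\tilde y\in\{\pm1\}^m$ is \emph{$\tau$-faulty} for $X$ if it differs from $y(X)=(y_j(X))_{j=1}^m$ in at most $\tau m$ places. The \emph{optimal uniform error} of $\mathcal P=(P_j)_{j=1}^m$ is
\[
\mathcal E(\mathcal P)=\inf_{\Psi:\{\pm1\}^m\to\X}\ \sup_{X\in\X}\norm{\Psi(y(X))-X}.
\]
\end{definition}

\subsection{Independent and Rotating Subspaces}

A reflection is \emph{uniform} if it comes from a uniformly distributed $n$-dimensional subspace. In the \emph{independent model} of \cite{DB}, the $R_j$ are independent and uniform.

In the \emph{rotating model} we have $m=NK$. We draw independent Haar distributed orthogonal or unitary matrices $U_1,\dots,U_N$ and put
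\[
R_i(\varphi)=U_i\begin{pmatrix}\cos\varphi\,I_n&\sin\varphi\,I_n\\ \sin\varphi\,I_n&-\cos\varphi\,I_n\end{pmatrix}U_i^* .
\]
This is the reflection in the subspace $U_i\{(\cos\frac\varphi2\,v,\sin\frac\varphi2\,v):v\in\F^n\}$. The questions are given by $R_i(\varphi_k)$, where $\varphi_k=\pi k/K$ and $0\le k<K$. For each fixed $k$, these $N$ reflections are independent and uniform.

\subsection{Recovery Algorithms}

Given the received string $\tilde y$, let
\[
\bar Q=\frac{\sqrt n}{m}\sum_{j=1}^m\tilde y_jR_j .
\]
The average of projections used in \cite{DB} is $\frac12(I+\bar Q/\sqrt n)$. Their Principal Eigenspace Program (PEP) therefore returns the projection onto a top eigenvector of $\bar Q$.

For independent subspaces we use \emph{band refinement}. With a large absolute constant $T$, define
\[
g(z,r)=\frac{d}{4\sqrt n\,f_n\,m}\sum_{j=1}^m\Big(1-\frac{|a_j(Z)|}{Tr}\Big)_+\tilde y_j\,(I-Z)R_jz\ \in z^\perp .
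\]
Let $Z_0$ be the output of (PEP), and let $r_l=2^{-l}T^{-4}$. Let $g_l$ be the point nearest to $g(z_l,r_l)$ in the ball of radius $r_l$ about $0$, and put $Z_{l+1}=[z_l+g_l]$. Stop after $\lceil\log_2m\rceil$ steps. Each step takes $O(mn^2)$ arithmetic operations.

For rotating subspaces we add a penalty to (PEP). Let $e(\varphi)=(\cos\varphi,\sin\varphi)$, let $\tilde y_{ik}$ be the received answer for $R_i(\varphi_k)$, and define vectors in $\R^2$ by
\[
\zeta_i(H)=\sqrt n\,\big(\tr R_i(0)H,\ \tr R_i(\tfrac\pi2)H\big),\qquad
\omega_i=\frac{\pi}{2K}\sum_{k=0}^{K-1}\tilde y_{ik}\,e(\varphi_k).
\]
With a small absolute constant $\lambda_0>0$, solve the semidefinite program
\begin{equation}\label{eq:ppep}\tag{PPEP}
\text{maximize}\quad \tr(\bar QY)-\frac{\lambda_0}{N}\sum_{i=1}^N\big|\det(\omega_i,\zeta_i(Y))\big|
\quad\text{subject to}\quad Y\succeq0,\ \tr Y=1,
\end{equation}
and return the projection onto a top eigenvector of a maximizer. Neither algorithm needs to know the accuracy $\delta$ or the error fraction $\tau$.

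\section{Uniform error bound for the principal eigenspace}\label{sec:pep}

Both new algorithms rely on $\bar Q$ being accurate to within a small constant. We proceed in three steps:
\begin{enumerate}
\item[(1)] We describe the distribution of one measurement near a fixed input.
\item[(2)] We show that $\bar Q$ is close to its expectation for all inputs at once.
\item[(3)] We pass from $\bar Q$ to its top eigenvector.
\end{enumerate}

\subsection{Distribution of a single measurement}

Given a base point $z$ and $v\perp z$, write $H_v=zv^*+vz^*$. Then $\norm{H_v}=\norm v$ and $\norm{H_v}_1=2\norm v$. Let $Y\succeq0$ have trace one, and put $h=(I-Z)Yz$ and $\sigma=1-\tr ZY$. Its block decomposition is
\begin{equation}\label{eq:block}
Y=Z+H_h+E,\qquad \norm E_1=2\sigma,\qquad \norm h^2\le\sigma(1-\sigma),
\end{equation}
where $E=-\sigma Z+(I-Z)Y(I-Z)$. If $Y\in\X$, then $\sigma=\norm{Y-Z}^2$ and $\norm h^2=\sigma(1-\sigma)$. The distance of two elements of $\X$ is the sine of the angle between their ranges. Hence, for $g,g'\perp z$,
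\begin{equation}\label{eq:chart}
\norm{[z+g]-[z+g']}=\frac{\norm{(z+g)\wedge(z+g')}}{\norm{z+g}\norm{z+g'}}
\quad\text{lies between}\quad\frac{\norm{g-g'}}{\norm{z+g}\norm{z+g'}}\quad\text{and}\quad\norm{g-g'} .
\end{equation}

Let $R$ be uniform and $a(H)=\sqrt n\tr RH$. Write $Rz=tz+\sqrt{1-t^2}\,\xi$ with $t=z^*Rz$. By invariance, $\xi$ is uniform on the unit sphere of $z^\perp$ and independent of $t$. As shown in \cite{DB}, $(1+t)/2$ has the $\mathrm{Beta}(\beta n,\beta n)$ distribution. A change of variables shows that $u=\sqrt n\,t/\sqrt{1-t^2}$ has density $f_n(1+u^2/n)^{-\beta n-1/2}$. With $b(v)=2\sqrt n\,\xi\cdot v$ we have
\begin{equation}\label{eq:rep}
a(H_v)=\sqrt{1-t^2}\,b(v),\qquad a(Z+H_h)=\sqrt{1-t^2}\,\big(u+b(h)\big).
\end{equation}

\begin{lem}\label{lem:one}
The following statements hold for $v,h,h_i\perp z$ and $0<r\le\frac12$.
\begin{enumerate}
\item[(a)] $\norm{a(H)}_{\psi_2}\le C\norm H_1$ and $\norm{b(v)}_{\psi_2}\le C\norm v$. Moreover, $\E\,b(v)b(h)=\frac{4n}d\,v\cdot h$ and $f_n\E|b(v)|=\kappa_n\norm v$.
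\item[(b)] If $\norm h\le\frac12$, then $\PP\{|a(Z+H_h)|\le\lambda\}\le C\lambda$ for all $\lambda>0$.
\item[(c)] Let $\norm{X-Z}\le r$ and $h=(I-Z)Xz$. Outside an event of probability $Cr^{3/2}$, we have $|a(X)|>r^{3/2}$ and $a(X)\,a(Z+H_h)>0$.
\item[(d)] If $h_1,\dots,h_k$ have norm at most $r$, then
\[
\PP\Big\{\max_ia(Z+H_{h_i})>0>\min_ia(Z+H_{h_i})\Big\}=f_n\,\E\Big[\max_ib(h_i)-\min_ib(h_i)\Big]+O(kr^3).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Concentration on the sphere gives the bounds for $a(Z)$ and $b(v)$. The spectral theorem extends the first bound to all $H$. The two identities follow from the moments of a coordinate of $\xi$, namely $\E\xi_1^2=1/d$ and $\E|\xi_1|=\Gamma(\frac d2)/(\sqrt\pi\,\Gamma(\frac{d+1}2))$.

(b) We may assume $\lambda\le\frac14$. If $t^2>\frac34$, then $|a(Z+H_h)|\ge\sqrt n(\frac{\sqrt3}2-\frac12)>\lambda$. Otherwise the event forces $|u+b(h)|\le2\lambda$. The variable $u$ is independent of $b(h)$ and has density at most $f_n$.

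(c) By (b), $\PP\{|a(X)|\le r^{3/2}\}\le Cr^{3/2}$. By (a) and \eqref{eq:block}, $\PP\{|a(E)|>r^{3/2}\}\le2e^{-c/r}\le Cr^{3/2}$.

(d) The event is $-\max_i b(h_i)<u<-\min_i b(h_i)$, and the density of $u$ differs from $f_n$ by at most $Cu^2$.
\end{proof}

\subsection{Uniform concentration of $\bar Q$}

Fix a $\frac14$-net $\mathcal N$ of the unit sphere with $|\mathcal N|\le9^{4n}$. Every Hermitian $A$ satisfies $\norm A\le2\max_{v\in\mathcal N}|v^*Av|$.

\begin{lem}\label{lem:subset}
Let $R_1,\dots,R_N$ be independent and uniform, let $1\le k\le N$, and let $s\ge0$. With probability at least $1-e^{-s}$, all Hermitian $H$ and all sets $S$ of $k$ indices satisfy
\[
\sum_{j\in S}a_j(H)^2\le C\big(n+k\log(eN/k)+s\big)\norm H_1^2 .
\]
\end{lem}

\begin{proof}
By convexity it suffices to consider $H=vv^*$ with $\norm v=1$. We have
\[
\sup_{\norm v=1}\Big(\sum_{j\in S}a_j(vv^*)^2\Big)^{1/2}=\sup_{\norm\alpha_2=1}\sqrt n\,\Big\|\sum_{j\in S}\alpha_jR_j\Big\|
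\le2\max_{v\in\mathcal N}\Big(\sum_{j\in S}a_j(vv^*)^2\Big)^{1/2}.
\]
For fixed $v$ and $S$, Lemma~\ref{lem:one}(a) gives $\E\exp(c\sum_{j\in S}a_j(vv^*)^2)\le2^k$. Apply Markov's inequality and a union bound over $v$ and $S$.
\end{proof}

We use Warren's bound in the following form \cite[Theorem 6.2.1]{Mat}:
\begin{equation}\label{eq:warren}
\parbox{0.85\textwidth}{If $m\ge\ell$, then $m$ real polynomials of degree at most two in $\ell$ variables have at most $(Cm/\ell)^\ell$ sign patterns, zeros included.}
\end{equation}
In particular, the functions $R\mapsto\sgn(x^*Rx)$ form a class of VC dimension at most $Cn$.

As observed in \cite{DB}, invariance under the stabilizer of $X$ determines the expectation of $\bar Q$ in the absence of faults. It is
\[
Q(X)=\mu_n\Big(X-\frac I{2n}\Big),\qquad\mu_n=\frac{2n}{2n-1}\,\E|a(X)| .
\]
By Lemma~\ref{lem:one}(a) and (b), $c\le\mu_n\le C$.

\begin{prop}\label{prop:Q}
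Suppose that the $m=NK$ reflections split into $K$ groups, each consisting of $N$ independent uniform reflections. Different groups may be dependent. Let $s\ge0$, $N\ge n+s$ and $0\le\tau\le1$. With probability at least $1-e^{-s}$, all $X$ and all $\tau$-faulty strings satisfy
\[
\norm{\bar Q-Q(X)}\le C\Big(\sqrt{\frac{n+s}N}+\tau\sqrt{\log(e/\tau)}\Big).
\]
\end{prop}

\begin{proof}
For every $B\ge0$, the inequality $|\alpha|\le B+(|\alpha|-B)_+$ shows that the left side is at most $W_1+2\tau B+2W_2$, where
\[
W_1=\sup_X\Big\|\frac{\sqrt n}m\sum_jy_j(X)R_j-Q(X)\Big\|,\qquad
W_2=\sup_{\norm v=1}\frac1m\sum_j\big(|a_j(vv^*)|-B\big)_+ .
\]
We bound their $L^p$ norms for $p=n+s$. By the triangle inequality we may assume $K=1$. Note that $|\mathcal N|^{1/p}\le C$. Let $\varepsilon_j$ be independent random signs.

Fix $v\in\mathcal N$, put $\alpha_j=a_j(vv^*)$, and condition on the reflections. A class of VC dimension at most $Cn$ has covering numbers at most $(C/\eta)^{Cn}$ at every scale $\eta\le1$ in $L^2$ of every probability measure \cite[Section 8.3]{Ver}. Apply this to the measure with weights $\alpha_j^2/\norm\alpha_2^2$. Dudley's inequality shows that
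\[
\sup_X\Big|\sum_j\varepsilon_jy_j(X)\alpha_j\Big|
\]
has conditional mean at most $C\sqrt n\norm\alpha_2$. By the bounded differences inequality, its conditional $L^p$ norm is at most $C\sqrt p\norm\alpha_2$. Since $\E e^{c\norm\alpha_2^2}\le2^N$ and $p\le N$, the $L^p$ norm of $\norm\alpha_2$ is at most $C\sqrt N$. Symmetrization and the maximum over $\mathcal N$ now give $\norm{W_1}_{L^p}\le C\sqrt{p/N}$.

For $W_2$, symmetrization and the contraction principle \cite[Theorem 4.12]{LT} give
\[
\norm{W_2}_{L^p}\le Ce^{-cB^2}+C\,\Big\|\,\big\|\tfrac{\sqrt n}N\textstyle\sum_j\varepsilon_jR_j\big\|\,\Big\|_{L^p}\le Ce^{-cB^2}+C\sqrt{p/N}.
\]
The last step uses $\mathcal N$ and Lemma~\ref{lem:one}(a). Take $B=C\sqrt{\log(e/\tau)}$, or omit $W_2$ if $\tau=0$, and apply Markov's inequality to the $p$th moment.
\end{proof}

\subsection{Concentration of $\hat X$ near $X$}

We use the perturbation argument of \cite{DB}. Let $A$ be Hermitian with $\norm{A-\mu X-\mu'I}\le\eta$ and $\mu>0$, and let $\hat X$ project onto a top eigenvector of $A$. Then
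\[
0\le\tr A(\hat X-X)\le-\mu\|\hat X-X\|^2+2\eta\|\hat X-X\|,
\]
and so
\begin{equation}\label{eq:pert}
\|\hat X-X\|\le2\eta/\mu .
\end{equation}

\begin{thm}\label{thm:pep}
In the independent model, let $s\ge0$ and $0\le\tau\le1$. With probability at least $1-e^{-s}$, the output of (PEP) satisfies
\[
\|\hat X-X\|\le C\Big(\sqrt{\frac{n+s}m}+\tau\sqrt{\log(e/\tau)}\Big)
\]
for all $X$ and all $\tau$-faulty strings.
\end{thm}

\begin{proof}
This is trivial if $m<n+s$. Otherwise combine Proposition~\ref{prop:Q} with \eqref{eq:pert}.
\end{proof}

The term $\sqrt{n/m}$ cannot be improved, even for a fixed input and correct answers. Indeed, $V=(I-X)\bar Qx$ is a sum of independent symmetric vectors with $\E\norm V^2\ge n/(2m)$ and $\E\norm V^4\le3(n/m)^2$. Since $\hat X$ commutes with $\bar Q$, we have
\[
\norm V\le\|\bar QX-X\bar Q\|\le2\|\bar Q\|\,\|\hat X-X\| .
\]
For $m\ge Cn$, the Paley--Zygmund inequality and Proposition~\ref{prop:Q} give $\|\hat X-X\|\ge c\sqrt{n/m}$ with probability at least $c$. A faster rate requires a different algorithm.

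\section{Optimal recovery from independent subspaces}\label{sec:iid}

In this section the reflections are independent and uniform. There are three steps:
\begin{enumerate}
\item[(1)] One step of band refinement halves the error bound, down to the scale $(n/m)\log(m/n)$.
\item[(2)] At that scale, every set of inputs with equal answers lies in a ball of radius $(1+o(1))\delta_*$.
\item[(3)] Some pair of inputs at distance $(2-o(1))\delta_*$ has equal answers.
\end{enumerate}

\subsection{Uniform guarantee for band refinement}

\begin{lem}\label{lem:step}
There is an absolute constant $T$ with the following property. Let $0<r\le T^{-4}$ and $mr\ge Cn\log(1/r)$. With probability at least $1-Ce^{-cmr}$,
\[
\norm{g(z,r)-(I-Z)Xz}\le r/4
\]
for all $X,Z$ with $\norm{X-Z}\le r$ and all strings that are $(r/T^2)$-faulty for $X$.
\end{lem}

\begin{proof}
In this proof, constants depend on $T$ only when indicated. Put
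\[
\rho=Tr,\quad\lambda=r^{3/2},\quad w(\alpha)=(1-|\alpha|/\rho)_+,\quad\chi(\alpha)=\max\{-1,\min\{1,\alpha/\lambda\}\}.
\]
For unit vectors $x,z,v$ with $v\perp z$, consider these functions of $R$:
\begin{align*}
F_1&=w(a(Z))\,\chi(a(X))\,a(H_v),\\
F_2&=w(a(Z))\,\big(1-|\chi(a(X))|\big),\\
F_3&=w(a(Z))\,\big(|a(H_v)|-T\big)_+ .
\end{align*}
Write $\E_m$ for the average over $R_1,\dots,R_m$.

\emph{Deviations.} Each $|F_i|$ is at most $\mathbf 1_{\{|a(Z)|\le\rho\}}(1+|b(v)|)$, and the two factors are independent. Hence $\E|F_i|^q\le C^qq!\,\rho$ for all integers $q\ge1$. Bernstein's inequality gives
\[
\PP\{|\E_mF_i-\E F_i|>r/(2T^2)\}\le2e^{-c_Tmr}.
\]
Take a union bound over an $r^4$-net of the triples $(x,z,v)$, of size at most $\exp(Cn\log(1/r))$.

By Lemma~\ref{lem:subset}, with probability at least $1-e^{-m}$ we have $\E_ma(H)^2\le C\norm H_1^2$ for all $H$. The functions $w$ and $\chi$ are bounded by one and $\lambda^{-1}$-Lipschitz. By Cauchy--Schwarz, both $\E_mF_i$ and $\E F_i$ are then $C/\lambda$-Lipschitz in $(x,z,v)$. Passing to the net thus costs $Cr^{5/2}\le r/(2T^2)$ when $T$ is large. If $mr\ge C_Tn\log(1/r)$, we conclude that
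\begin{equation}\label{eq:dev}
|\E_mF_i-\E F_i|\le r/T^2\qquad\text{for all }x,z,v\text{ and }i=1,2,3,
\end{equation}
with probability at least $1-Ce^{-c_Tmr}$.

\emph{Expectations.} By Lemma~\ref{lem:one}, $\E F_2\le C\lambda$ and $\E F_3\le C\rho e^{-cT^2}\le Cr/T$. Now let $\norm{X-Z}\le r$ and $h=(I-Z)Xz$. By Lemma~\ref{lem:one}(c) and H\"older's inequality, replacing $\chi(a(X))$ by $\sgn a(Z+H_h)$ changes $\E F_1$ by at most $Cr^{5/4}\le Cr/T$. By \eqref{eq:rep}, the resulting expectation is
\[
\E\Big[b(v)\int_\R\psi(u)\sgn(u+b(h))\,du\Big],\qquad
\psi(u)=f_n\,w\Big(\frac{u}{\sqrt{1+u^2/n}}\Big)\Big(1+\frac{u^2}n\Big)^{-\beta n-1}.
\]
The function $\psi$ is even and satisfies $|\psi(u)-f_n|\le C|u|/\rho$. The inner integral is therefore $2\int_0^{b(h)}\psi=2f_nb(h)+O(b(h)^2/\rho)$. Lemma~\ref{lem:one}(a) gives
\begin{equation}\label{eq:mean}
\E F_1=\frac{8nf_n}d\,h\cdot v+O(r/T).
\end{equation}

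\emph{Conclusion.} By the definition of $g$,
\[
\frac{8nf_n}d\,g(z,r)\cdot v=\frac1m\sum_jw(a_j(Z))\,\tilde y_j\,a_j(H_v).
\]
We have $|y_j(X)-\chi(a_j(X))|=1-|\chi(a_j(X))|$ and $|\alpha|\le T+(|\alpha|-T)_+$. So the right side differs from $\E_mF_1$ by at most
\[
T\big(2r/T^2+\E_mF_2\big)+2\E_mF_3\le C(r/T+T\lambda)\le Cr/T .
\]
With \eqref{eq:dev} and \eqref{eq:mean}, this gives $|(g(z,r)-h)\cdot v|\le Cr/T$ for every unit $v\perp z$. Choose $T$ large.
\end{proof}

\begin{thm}\label{thm:iid}
Let $0<\delta<1$, $s\ge0$ and
\[
m\ge C\delta^{-1}\big(n\log(2/\delta)+s\big).
\]
With probability at least $1-e^{-s}$, the output of band refinement satisfies $\|\hat X-X\|\le\delta$ for all $X$ and all $c\delta$-faulty strings.
\end{thm}

\begin{proof}
Let $l_*$ be the first index with $r_{l_*}\le\delta/3$. Then $l_*\le\lceil\log_2m\rceil$. By Theorem~\ref{thm:pep}, with probability at least $1-e^{-s-1}$ we have $\norm{Z_0-X}\le r_0$ for all inputs and all admissible strings. Lemma~\ref{lem:step} applies to every $r_l$ with $l<l_*$. Its failure probabilities add up to at most $Ce^{-cm\delta}\le e^{-s-1}$.

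Suppose that $l<l_*$ and $\norm{Z_l-X}\le r_l$. Put $h=(I-Z_l)Xz_l$ and $\sigma=\norm{Z_l-X}^2$. Since $\norm h\le r_l$, projecting onto the ball of radius $r_l$ does not increase the distance to $h$. Thus $\norm{g_l-h}\le r_l/4$. Also $X=[z_l+h/(1-\sigma)]$, so \eqref{eq:chart} gives
\[
\norm{Z_{l+1}-X}\le r_l/4+2r_l^3\le r_{l+1}.
\]
By induction, $\norm{Z_{l_*}-X}\le r_{l_*}$. Each later step moves the estimate by at most $r_l$. The final error is therefore at most $3r_{l_*}\le\delta$.
\end{proof}

\subsection{The size of the feasible sets}

For the rest of this section, put $L=\log(m/n)$ and fix $0<\epsilon<\frac1{10}$. The symbol $o(1)$ refers to $m/n\to\infty$, uniformly in $n$.

If $X'$ is uniform in $\X$, then $\norm{X-X'}^2$ has the $\mathrm{Beta}(d/2,\beta)$ distribution. Consequently,
\begin{equation}\label{eq:ball}
(c\varrho)^d\le\PP\{\norm{X-X'}\le\varrho\}\le2\varrho^d\qquad(0<\varrho\le\tfrac12).
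\end{equation}
In particular, $\X$ has a $\varrho$-net of size at most $(C/\varrho)^d$.

We need two facts about a compact set $A\subset\R^d$ with circumradius $\varrho$. The first is Linhart's inequality \cite{Lin}, see also \cite[Theorem 1.4(i)]{BH}: the mean width of the convex hull of $A$ is at least that of a segment of length $2\varrho$. For $A\subset z^\perp$, it reads
\begin{equation}\label{eq:linhart}
f_n\,\E\Big[\max_{h\in A}b(h)-\min_{h\in A}b(h)\Big]\ge2\kappa_n\varrho .
\end{equation}

The second is that some $k$ points of $A$ have circumradius at least $\varrho\sqrt{1-1/k}$; compare \cite{BC}. To see this, recall that the circumcenter is the mean of a probability measure on the points of $A$ at distance $\varrho$ from it. A sample of size $k$ from this measure has expected empirical variance $(1-1/k)\varrho^2$. The squared circumradius of the sample is at least its empirical variance.

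Put $r=C_0nL/m$ with a large absolute constant $C_0$. For a string $y$, let $\tilde Z(y)$ be the output of band refinement, and define the convex set
\[
\mathcal F(y)=\big\{Y\succeq0:\ \tr Y=1,\ \ \tr\tilde Z(y)Y\ge1-r^2,\ \ y_ja_j(Y)\ge0\text{ for all }j\big\}.
\]

\begin{prop}\label{prop:upper}
With probability $1-o(1)$, every $X$ belongs to $\mathcal F(y(X))$, and every $\mathcal F(y)$ lies within operator norm distance $(1+4\epsilon)\delta_*$ of some point of $\X$.
\end{prop}

\begin{proof}
The first assertion is Theorem~\ref{thm:iid} with $\delta=r$ and $s=L$. For the second, note that $r$ is comparable to $\delta_*$. Put $\eta=r/L^2$ and $\lambda=r/L$. Fix $k=k(\epsilon)$ with $(1+3\epsilon)\sqrt{1-1/k}\ge1+2\epsilon$.

Take an $r$-net of $\X$. For each point $Z=[z]$ in it, take an $\eta$-net of the ball of radius $2r$ in $z^\perp$. A \emph{configuration} consists of such a $Z$ and $k$ points $h_1',\dots,h_k'$ of its net that have circumradius at least $(1+\epsilon)\delta_*$. The number of configurations is at most
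\[
(C/r)^d(CL^2)^{dk}\le e^{(1+o(1))dL}.
\]
Say that a question \emph{splits} a configuration if $\max_ia(Z+H_{h_i'})>\lambda$ and $\min_ia(Z+H_{h_i'})<-\lambda$. By Lemma~\ref{lem:one}(b), (d) and \eqref{eq:linhart}, this has probability
\[
p\ge2\kappa_n(1+\epsilon)\delta_*-Ck(r^3+\lambda)=(1+\epsilon-o(1))\,dL/m .
\]
The number $S$ of splitting questions is binomial, so
\[
\PP\{S\le kn\}\le L^{kn}\,\E L^{-S}\le L^{kn}e^{-mp(1-1/L)}\le e^{-(1+\epsilon-o(1))dL}.
\]
Hence, with probability $1-o(1)$, every configuration is split by more than $kn$ questions.

Next apply Lemma~\ref{lem:subset} to sets of $n$ indices, with $s=L$. Since $n\lambda^2$ is much larger than $nL\eta^2$, with probability $1-o(1)$ we have
\begin{equation}\label{eq:few}
\#\{j:|a_j(H)|>\lambda\}<n\qquad\text{whenever }\norm H_1\le3\eta .
\end{equation}
Assume that both events hold, and fix $y$ with $\mathcal F(y)\neq\emptyset$. Choose a net point $Z$ within $r$ of $\tilde Z=\tilde Z(y)$. For $Y\in\mathcal F(y)$,
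\[
\sqrt{1-\tr ZY}=\|(I-Z)Y^{1/2}\|_{HS}\le\|(I-\tilde Z)Y^{1/2}\|_{HS}+r\le2r .
\]
By \eqref{eq:block}, $Y=Z+H_{h(Y)}+E$ with $\norm{h(Y)}\le2r$ and $\norm E_1\le8r^2\le\eta$.

Suppose that $h(\mathcal F(y))$ has circumradius greater than $(1+3\epsilon)\delta_*$. Then there are $Y_1,\dots,Y_k\in\mathcal F(y)$ whose images have circumradius at least $(1+2\epsilon)\delta_*$. Rounding the images to the net gives a configuration with $\|Y_i-Z-H_{h_i'}\|_1\le3\eta$ for all $i$. For each $j$, the numbers $a_j(Y_1),\dots,a_j(Y_k)$ are all nonnegative or all nonpositive. By \eqref{eq:few}, fewer than $kn$ questions split this configuration, a contradiction.

So $h(\mathcal F(y))$ has circumradius at most $(1+3\epsilon)\delta_*$. Its circumcenter $h_0$ has norm at most $2r$, so $\norm{[z+h_0]-Z-H_{h_0}}\le Cr^2$. Every $Y\in\mathcal F(y)$ therefore satisfies
\[
\norm{Y-[z+h_0]}\le\norm{h(Y)-h_0}+Cr^2\le(1+4\epsilon)\delta_* .\qedhere
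\]
\end{proof}

\subsection{A distant pair with equal answers}

For $k\le n$, the compression $M$ of a uniform reflection to a fixed $k$-dimensional subspace has a density on the Hermitian matrices proportional to
\begin{equation}\label{eq:jacobi}
\det(I-M^2)^{\beta(n-k+1)-1}\,\mathbf 1_{\{\norm M<1\}} .
\end{equation}
This is the matrix beta distribution, whose eigenvalue form is \cite[Proposition 4.1.4]{AGZ}.

\begin{lem}\label{lem:corner}
\begin{enumerate}
\item[(a)] If $n\ge3$ and $X\ne X'$, then $\PP\{|a(X)|\le\lambda,\ |a(X')|\le\lambda\}\le C\lambda^2/\norm{X-X'}$.
\item[(b)] Let $M$ be a four-dimensional compression, and let $G$ be standard Gaussian in the $4\times4$ Hermitian matrices with the Hilbert--Schmidt inner product. If $n\ge n_0$, an absolute constant, then every measurable cone $\mathcal C$ satisfies
\[
\PP\{M\in\mathcal C\}=(1+O(1/n))\,\PP\{G\in\mathcal C\},
\]
with an absolute implied constant.
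\end{enumerate}
\end{lem}

\begin{proof}
(a) Use \eqref{eq:jacobi} with $k=2$. The exponent is nonnegative for $n=3$ and lies between $n/8$ and $n$ for $n\ge4$. Thus $\sqrt nM$ has a density bounded by $C\exp(-c\norm\cdot_{HS}^2)$. The linear functionals $a(X)$ and $a(X')$ of $\sqrt nM$ have Gram determinant $1-(\tr XX')^2\ge\norm{X-X'}^2$. Their joint density is therefore at most $C/\norm{X-X'}$.

(b) Let $\nu=\beta(n-3)-1\ge1$. The density of $\sqrt{2\nu}M$ relative to the law of $G$ is proportional to
\[
\phi(G)=e^{\norm G_{HS}^2/2}\det\Big(I-\frac{G^2}{2\nu}\Big)^\nu\,\mathbf 1_{\{\norm G^2<2\nu\}} .
\]
We have $1-\norm G_{HS}^4/\nu\le\phi(G)\le1$. This follows from $\log(1-\alpha)+\alpha\le0$ on $[0,1)$ and $\log(1-\alpha)+\alpha\ge-\alpha^2$ on $[0,\frac12]$; the lower bound is trivial if $\norm G^2>\nu$. The norm and the direction of $G$ are independent. Hence $\E[\phi(G)\mathbf 1_{\mathcal C}(G)]=(1+O(1/n))\PP\{G\in\mathcal C\}$. The same estimate for the whole space controls the normalization.
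\end{proof}

\begin{prop}\label{prop:pair}
Let $n\ge3$. With probability $1-o(1)$, two points of $\X$ at distance $2(1-\epsilon)\delta_*$ have the same answers to all $m$ questions.
\end{prop}

\begin{proof}
Fix $X,Y\in\X$ at distance $\theta=2(1-\epsilon)\delta_*$. Let $p$ be the probability that one question separates them, that is, gives them different answers. By Lemma~\ref{lem:one}(a), (c) and (d), $p=\kappa_n\theta+O(\theta^{3/2})$. Thus
\[
mp=(1-\epsilon+o(1))\,dL .
\]
For an orthogonal or unitary $U$, put $X'=UXU^*$ and $Y'=UYU^*$. Let $W$ be the Haar measure of the set of $U$ for which no question separates $X'$ and $Y'$. Let $p_U$ be the probability that one question separates both pairs. By invariance, $\E W=(1-p)^m$ and $\E W^2=\E_U(1-2p+p_U)^m$. Therefore
\begin{equation}\label{eq:second}
\frac{\E W^2}{(\E W)^2}\le\E_U\exp\Big(\frac{m(p_U-p^2)}{(1-p)^2}\Big).
\end{equation}
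Since $\PP\{W>0\}\ge(\E W)^2/\E W^2$, it suffices to bound the right side by $1+o(1)$.

\emph{Nearby pairs.} Put $\varrho=(n/m)^{1-\epsilon/2}$. By \eqref{eq:ball} and $p_U\le p$, the $U$ with $\norm{X-X'}\le\varrho$ contribute at most
\[
2\varrho^de^{mp/(1-p)}=2e^{-(\epsilon/2-o(1))dL}=o(1).
\]

\emph{Other pairs.} Let $\norm{X-X'}>\varrho$. A question that separates $X$ and $Y$ satisfies $|a(X)|\le|a(X-Y)|$, and likewise for the other pair. Lemmas~\ref{lem:one}(a) and~\ref{lem:corner}(a), with $\lambda=\theta L$, give
\[
p_U\le C\theta^2L^2/\varrho+4e^{-cL^2}.
\]
Consequently,
\begin{equation}\label{eq:crude}
m\max\{p_U,p^2\}\le n\gamma,\qquad\text{where }\gamma=C\big(L^4e^{-\epsilon L/2}+e^{L-cL^2}\big)=o(1).
\end{equation}

This is not enough when $n\gamma$ is large, so we also use that the two pairs are usually almost orthogonal. Let $\Pi$ project onto the sum of the ranges of $X$ and $Y$. Put $\Pi'=U\Pi U^*$ and $q=\tr\Pi\Pi'$. Then $q$ is a sum of four squared absolute values of entries of a Haar matrix, so $\E_Ue^{cnq}\le2$. We claim that
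\begin{equation}\label{eq:cov}
m(p_U-p^2)\le C\gamma(1+nq).
\end{equation}
If $n<n_0$ or $q>\frac12$, this follows from \eqref{eq:crude}.

Otherwise, apply Lemma~\ref{lem:corner}(b) to a subspace containing the ranges of $\Pi$ and $\Pi'$. The separation events are cones. For the Gaussian matrix $G$, they are determined by the coordinates of $G$ in orthonormal bases of $\operatorname{span}\{X,Y\}$ and of $\operatorname{span}\{X',Y'\}$. Unit vectors $H,H'$ in these two planes satisfy $|\tr HH'|\le\norm{\Pi\Pi'}^2\le q$. So the covariance $\Sigma$ of the four coordinates satisfies $\norm{\Sigma-I}\le q$. Their density at $\alpha\in\R^4$ is at most
\[
(2\pi)^{-2}(1-q)^{-2}\exp\Big(-\frac{\norm\alpha^2}{2(1+q)}\Big).
\]
Let $p_G$ be the Gaussian probability of separating one pair. Integrating over the product of the two cones bounds the Gaussian probability of separating both by $(\frac{1+q}{1-q})^2p_G^2$. Lemma~\ref{lem:corner}(b) now gives $p_U\le(1+Cq+C/n)p^2$. With \eqref{eq:crude}, this proves \eqref{eq:cov}.

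By \eqref{eq:cov} and Jensen's inequality, these $U$ contribute at most $\E_Ue^{C\gamma(1+nq)}\le e^{C'\gamma}=1+o(1)$ to \eqref{eq:second}.
\end{proof}

\subsection{The exact uniform error}

\begin{thm}\label{thm:sharp}
For every $\epsilon>0$ there is a constant $C_\epsilon$ such that the following holds in the independent model, for all $n\ge3$ and $m\ge C_\epsilon n$. With probability at least $1-\epsilon$,
\[
(1-\epsilon)\delta_*\le\mathcal E(\mathcal P)\le(1+\epsilon)\delta_* ,
\]
where $\delta_*$ is given by \eqref{eq:star}. On the same event, for every $X$, the set $\mathcal F(y(X))$ is nonempty. The projection $\hat X$ onto a top eigenvector of any of its elements satisfies $\|\hat X-X\|\le(2+\epsilon)\delta_*$.
\end{thm}

\begin{proof}
Apply Propositions~\ref{prop:upper} and~\ref{prop:pair} with a small multiple of $\epsilon$. The first gives the upper bound. The second gives the lower bound, because a recovery map returns the same point for both members of the pair. Finally, any $Y\in\mathcal F(y(X))$ has an eigenvalue of at least $1-r^2$, so $\|Y-\hat X\|\le r^2=o(\delta_*)$. Both $X$ and $Y$ lie in the ball given by Proposition~\ref{prop:upper}.
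\end{proof}

\section{From independent to rotating subspaces}\label{sec:rot}

Independent questions leave unusually large gaps, which account for the logarithm in $\delta_*$. Equally spaced angles prevent this. We show:
\begin{enumerate}
\item[(1)] The $K$ answers for $U_i$ determine the direction of $\zeta_i(X)$ to within $O(1/K)$.
\item[(2)] With $N$ of order $n$, these directions control every tangent perturbation of every $X$.
\item[(3)] The program \eqref{eq:ppep} therefore has error $O(1/K+\tau)$, and no choice of subspaces has a smaller order of error.
\end{enumerate}

\subsection{Estimating the directions}

Write $\hat\zeta=\zeta/|\zeta|$ for nonzero $\zeta\in\R^2$, and $\hat 0=0$. Put $\Delta_i=|\omega_i-\hat\zeta_i(X)|$ if $\zeta_i(X)\ne0$, and $\Delta_i=0$ otherwise. Since $|\omega_i|\le\pi/2$, we have $\Delta_i\le3$.

\begin{lem}\label{lem:angle}
For every $X$ and every $\tau$-faulty string, $\bar\Delta:=\frac1N\sum_i\Delta_i\le C(1/K+\tau)$.
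\end{lem}

\begin{proof}
The correct answer for $R_i(\varphi)$ is $\sgn(e(\varphi)\cdot\zeta_i(X))$. For $\zeta\neq0$,
\[
\frac12\int_0^\pi\sgn(e(\varphi)\cdot\zeta)\,e(\varphi)\,d\varphi=\hat\zeta ,
\]
and the integrand has total variation at most $\pi+4$. With correct answers, $\omega_i$ is a Riemann sum for this integral, so its error is at most $C/K$. Each wrong answer changes $\omega_i$ by $\pi/K$. Summing over $i$ proves the lemma.
\end{proof}

\subsection{A uniform lower bound on the tangent spaces}

In the rest of the paper, $H_v=xv^*+vx^*$ is based at the input $x$.

\begin{lem}\label{lem:tangent}
There are absolute constants $c_0,C_1>0$ with the following property. If $N\ge C(n+s)$, then with probability at least $1-e^{-s-1}$,
\begin{align}
\frac1N\sum_i|\zeta_i(H)|^2&\le C_1^2\norm H_1^2&&\text{for all Hermitian }H,\label{eq:rip}\\
\frac1N\sum_i\big|\det(\hat\zeta_i(X),\zeta_i(H_v))\big|&\ge c_0\norm v&&\text{for all }x\text{ and all }v\perp x.\label{eq:tangent}
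\end{align}
\end{lem}

\begin{proof}
Lemma~\ref{lem:subset} with $k=N$, applied to each coordinate of $\zeta_i$, gives \eqref{eq:rip} with probability at least $1-e^{-s-2}$.

Fix $x$ and a unit vector $v\perp x$. Almost surely $\hat\zeta_i(X)=e(\varphi)$ for some $\varphi$. The reflection $M=R_i(\varphi+\frac\pi2)$ satisfies
\[
\det(\hat\zeta_i(X),\zeta_i(H))=\sqrt n\tr MH\qquad\text{for all }H.
\]
In particular $x^*Mx=0$, so $Mx$ is a unit vector in $x^\perp$. Replacing $U_i$ by $VU_i$, where $V$ fixes $x$, leaves $\zeta_i(X)$ unchanged and replaces $Mx$ by $VMx$. Thus $Mx$ is uniform on the sphere of $x^\perp$ and independent of $\zeta_i(X)$. It follows that $\det(\hat\zeta_i(X),\zeta_i(H_v))$ is distributed as $b(v)$ and is independent of $\zeta_i(X)$.

Put $D_i(x,v)=|\det(\zeta_i(X),\zeta_i(H_v))|$. By Lemma~\ref{lem:one}(a), (b) and the Paley--Zygmund inequality, $\PP\{D_i\ge c_1\}\ge2c_1$ for an absolute constant $c_1>0$. By Chernoff's bound, with probability at least $1-e^{-cN}$, at least $c_1N$ indices satisfy $D_i\ge c_1$.

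Take a union bound over an $\eta$-net of the orthonormal pairs $(x,v)$, where $\eta$ is a small absolute constant. The net has at most $e^{Cn}$ points, so the total failure probability is at most $e^{-s-2}$. By \eqref{eq:rip} and Cauchy--Schwarz, moving $(x,v)$ by at most $\eta$ changes the $D_i$ by at most $C\eta$ on average. For small $\eta$, at most $c_1N/2$ of them change by more than $c_1/2$. So for every orthonormal pair, at least $c_1N/2$ indices satisfy $D_i\ge c_1/2$.

By \eqref{eq:rip}, at most $c_1N/4$ indices have $|\zeta_i(X)|>2C_1/\sqrt{c_1}$. Discarding these and dividing by $|\zeta_i(X)|$ proves \eqref{eq:tangent}.
\end{proof}

\subsection{Uniform recovery without a logarithm}

\begin{thm}\label{thm:rot}
In the rotating model, let $s\ge0$, $N\ge C(n+s)$ and $K\ge1$. With probability at least $1-e^{-s}$, the output of \eqref{eq:ppep} satisfies
\[
\|\hat X-X\|\le C\Big(\frac1K+\tau\Big)=C\Big(\frac Nm+\tau\Big)
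\]
for all $X$, all $\tau\in[0,1]$ and all $\tau$-faulty strings.
\end{thm}

\begin{proof}
Put $\mu=\inf_n\mu_n>0$, $\lambda_0=\mu/(4\pi C_1)$ and $\eta=\min\{\mu,\lambda_0c_0\}/8$. Since the error never exceeds one, we may assume that $1/K+\tau\le\tau_0$ for a small absolute constant $\tau_0$. Apply Lemma~\ref{lem:tangent}, and apply Proposition~\ref{prop:Q} with error fraction $\tau_0$. With probability at least $1-e^{-s}$, we have \eqref{eq:rip}, \eqref{eq:tangent} and $\|\bar Q-Q(X)\|\le\eta$ for all inputs and all such strings.

Let $Y$ be a maximizer. By \eqref{eq:block} with base point $x$,
\[
H:=Y-X=H_v+E,\qquad\norm E_1=2\sigma,\qquad\sigma=1-\tr XY .
\]
Since $\tr H=0$ and $\tr XH=-\sigma$,
\begin{equation}\label{eq:anchor}
\tr\bar QH\le-\mu\sigma+2\eta(\norm v+\sigma).
\end{equation}

Write $\ell_i(A)=\det(\omega_i,\zeta_i(A))$ and $\mathcal L(A)=\frac1N\sum_i|\ell_i(A)|$. Then
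\[
|\ell_i(A)|\le\tfrac\pi2|\zeta_i(A)|,\qquad|\ell_i(X)|\le\Delta_i|\zeta_i(X)| .
\]
Let $B=8\pi C_1^2/c_0$ and $S=\{i:|\zeta_i(X)|>B\}$. By \eqref{eq:rip}, $|S|\le C_1^2N/B^2$. The triangle inequality gives
\[
|\ell_i(Y)|-|\ell_i(X)|\ge\begin{cases}|\ell_i(H)|-2B\Delta_i,&i\notin S,\\-|\ell_i(H)|,&i\in S.\end{cases}
\]
Therefore
\[
\mathcal L(Y)-\mathcal L(X)\ge\mathcal L(H_v)-\frac2N\sum_{i\in S}|\ell_i(H_v)|-\mathcal L(E)-2B\bar\Delta .
\]
By \eqref{eq:rip}, \eqref{eq:tangent}, Cauchy--Schwarz and $\Delta_i^2\le3\Delta_i$,
\begin{gather*}
\mathcal L(H_v)\ge\Big(c_0-2C_1\sqrt{3\bar\Delta}\Big)\norm v,\qquad
\mathcal L(E)\le\pi C_1\sigma,\\
\frac2N\sum_{i\in S}|\ell_i(H_v)|\le\frac{2\pi C_1^2}B\norm v=\frac{c_0}4\norm v .
\end{gather*}
If $\tau_0$ is small, Lemma~\ref{lem:angle} gives $2C_1\sqrt{3\bar\Delta}\le c_0/4$. Hence
\begin{equation}\label{eq:penalty}
\mathcal L(Y)-\mathcal L(X)\ge\frac{c_0}2\norm v-\pi C_1\sigma-2B\bar\Delta .
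\end{equation}

Since $X$ is feasible and $Y$ is optimal, $\lambda_0(\mathcal L(Y)-\mathcal L(X))\le\tr\bar QH$. Inserting \eqref{eq:anchor} and \eqref{eq:penalty} yields
\[
\frac\mu2\,\sigma+\frac{\lambda_0c_0}4\norm v\le2\lambda_0B\bar\Delta .
\]
So $\norm{Y-X}_1\le C\bar\Delta$. By \eqref{eq:pert}, $\|\hat X-X\|\le2\norm{Y-X}$, and Lemma~\ref{lem:angle} completes the proof.
\end{proof}

\subsection{No choice of subspaces does better}

\begin{thm}\label{thm:lower}
Fix any $m$ subspaces of dimension $n$ in $\F^{2n}$, any map $\Psi:\{\pm1\}^m\to\X$, and $\tau\in[0,1]$. There are an input $X$ and a $\tau$-faulty string $\tilde y$ with
\[
\norm{\Psi(\tilde y)-X}\ge c\min\{1,\ n/m+\tau\}.
\]
\end{thm}

\begin{proof}
Suppose that all these errors are at most $\delta$. We bound $\delta$ from below in two ways.

First, by adding questions that $\Psi$ ignores, we may assume $m\ge d$. Fix $z$, and consider the inputs $[z+h]$ with $h$ in the unit ball of $z^\perp$. The answers are signs of quadratic polynomials in the $d$ real coordinates of $h$. By \eqref{eq:warren}, at most $(Cm/d)^d$ strings occur. By \eqref{eq:chart}, the vectors $h$ that produce one string form a set of diameter at most $4\delta$. Comparing volumes gives $(Cm/d)^d(4\delta)^d\ge1$. For the original $m$, this means $\delta\ge c\min\{1,n/m\}$.

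Second, let $\tau>0$, and take $M=\lceil2/\tau\rceil$ equally spaced points on the circle of inputs $[\cos\varphi\,z+\sin\varphi\,z']$, $\varphi\in\R/\pi\mathbb Z$. Here $z'$ is a unit vector orthogonal to $z$. On this circle each $a_j$ is an affine function of $(\cos2\varphi,\sin2\varphi)$, so each answer changes at most twice. Some two neighboring points therefore differ in at most $2m/M\le\tau m$ answers. The correct string for one of them is $\tau$-faulty for the other. Hence $2\delta\ge\sin(\pi/M)\ge c\tau$.
\end{proof}

\begin{cor}
For all $n\ge1$ and $0<\delta\le c$, the least number of questions that permits recovery of every $X\in\X$ to accuracy $\delta$ lies between $cn/\delta$ and $Cn/\delta$. The upper bound is attained by the rotating model and \eqref{eq:ppep} with probability at least $1-e^{-n}$, even when a fraction $c\delta$ of the answers is changed adversarially. No method tolerates a fraction $C\delta$.
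\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:rot} with $s=n$, $N=\lceil Cn\rceil$ and $K=\lceil C/\delta\rceil$, and then Theorem~\ref{thm:lower}.
\end{proof}

\end{document}
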